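\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\claw}{\stackrel{\mathcal D}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}

\title{Change-point tests based on weighted two-sample U-statistics\\ under optimal mixing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the mixing rate needed for the extreme value limit of change-point tests based on weighted two-sample U-statistics. For bounded kernels, Dehling, Vuk and Wendler obtained a Gumbel limit under assumptions which imply $\sum k^{3+\varepsilon}\alpha(k)<\infty$. We show that $\sum_{k\ge n}\alpha(k)=o(1/\log\log n)$ suffices, and that no weaker rate does, even for the Wilcoxon test. If the mixing coefficients are merely summable, the test is asymptotically conservative, and a version that is studentized separately on each time scale still has the Gumbel limit. The results extend to unbounded kernels. They rest on a Darling-Erd\H{o}s theorem for strongly mixing sequences under the Doukhan-Massart-Rio condition.
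\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we ask how much serial dependence a weighted U-statistic change-point test can tolerate. For bounded kernels, we find the exact rate of strong mixing under which the classical extreme value limit persists. We also show what happens to the level of the test beyond that rate, and how the limit can be restored. The Wilcoxon test and the CUSUM test are both included.

Given observations $X_1,\ldots,X_n$, the null hypothesis $H_0$ states that they come from a strictly stationary process. The alternative of interest is a change in location at an unknown time. For an anti-symmetric kernel $h$, let
\[
 U_{n,k}=\frac{1}{\sqrt{k(n-k)n}}\sum_{i=1}^k\sum_{j=k+1}^n h(X_i,X_j),
 \qquad T_n=\max_{1\le k\le n-1}|U_{n,k}|.
\]
The kernel $h(x,y)=y-x$ gives the weighted CUSUM test, and $h(x,y)=\frac12\operatorname{sign}(y-x)$ gives the weighted Wilcoxon test. The weights make these tests sensitive to changes near the ends of the sample.

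Cs\"org\H{o} and Horv\'ath \cite{CH88,CH97} proved that $T_n$ has a Gumbel limit for independent data. Dehling, Fried, Garc\'ia and Wendler \cite{DFGW} treated the non-weighted statistic under weak dependence. The work closest to ours is that of Dehling, Vuk and Wendler \cite{DVW}, who later also studied the power of weighted tests \cite{DVW2}. Theorem~1 of \cite{DVW} gives the Gumbel limit for $\alpha$-mixing data and bounded kernels satisfying a variation condition, provided that
\begin{equation}\label{eq:old}
 \int_0^1(\alpha^{-1}(u))^{4+\varepsilon}\,Q_{|X_1|}^p(u)\,du<\infty
\end{equation}
for suitable $\varepsilon>0$ and $p>2$; the notation is explained in Section~2. This requires $E|X_1|^p<\infty$ and $\sum k^{3+\varepsilon}\alpha(k)<\infty$.

There are two obstacles to weakening \eqref{eq:old}. The first is the degenerate part of the U-statistic. It is usually bounded by summing covariances over four indices, which costs more than summability of the mixing coefficients. For instance, the recent functional central limit theorems of Giraudo \cite{Gi} for one-sample U-statistics assume $\sum k\beta(k)<\infty$. The second is the linear part. Following Shorack \cite{Sh}, it is handled in \cite{DVW} by the almost sure invariance principle of Merlev\`ede and Rio \cite{MR}, under a condition which for bounded summands reads $\sum k^{\varepsilon}\alpha(k)<\infty$.

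For partial sums of centered i.i.d.\ variables $Y_i$, the sharp answer is due to Einmahl \cite{Ei}. The Darling-Erd\H{o}s theorem \cite{DE} holds if and only if $EY_1^2 1_{\{|Y_1|>t\}}=o(1/\log\log t)$, and a finite variance suffices if one normalizes by truncated variances. Dierickx and Einmahl \cite{DiE} refined this and extended it to random vectors. We are not aware of a corresponding result for strongly mixing sequences. We prove one here, and we show that the degenerate part is negligible under the same mixing rate.

Section~2 contains the assumptions and the results, all of which concern the asymptotic behavior under $H_0$. The theorems are proved in Section~3. The appendix verifies our kernel condition in examples and states the known results that we use.

\section{Main theoretical results}

Throughout, $(X_i)_{i\in\Z}$ is a strictly stationary process with values in a Polish space and with marginal distribution $\mu$. By $X,X'$ we denote independent random variables with distribution $\mu$. The kernel $h$ is measurable and anti-symmetric. We begin with some definitions.

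\begin{definition}
Let $\F_a^b=\sigma(X_i:a\le i\le b)$. Put $\alpha(0)=\beta(0)=1$ and, for $k\ge1$,
\[
 \alpha(k)=2\sup\{|P(A\cap B)-P(A)P(B)|:A\in\F_{-\infty}^0,\ B\in\F_k^\infty\},
 \qquad \beta(k)=\beta(\F_{-\infty}^0,\F_k^\infty).
\]
Here $\beta(\mathcal A,\mathcal B)=\frac12\sup\sum_{i,j}|P(A_i\cap B_j)-P(A_i)P(B_j)|$, where the supremum is over finite partitions in $\mathcal A$ and $\mathcal B$. Further, let $\alpha^{-1}(u)=\sum_{k\ge0}1_{\{u<\alpha(k)\}}$.
\end{definition}

We have $\alpha(k)\le\beta(k)$. The factor $2$ follows the convention of \cite{Rio} and does not affect any of our conditions.

\begin{definition}
The quantile function of a random variable $Z\ge0$ is $Q_Z(u)=\inf\{t\ge0:P(Z>t)\le u\}$. A measurable function $H\ge1$ is an envelope of $h$ if $|h(x,y)|\le H(x)H(y)$ for all $x,y$. Given $H$, we write $Q=Q_{H(X)}$ and
\[
 \Lambda(v)=\int_0^{v\wedge1}\alpha^{-1}(u)\,Q^2(u)\,du .
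\]
\end{definition}

We work with two mixing conditions:
\begin{align}
 &\Lambda(1)=\sum_{k\ge0}\int_0^{\alpha(k)}Q^2(u)\,du<\infty, \label{C1}\\
 &\Lambda(v)=o\big(1/\log\log(1/v)\big)\quad\text{as }v\to0. \label{C2}
\end{align}
Condition \eqref{C1} is the condition of Doukhan, Massart and Rio \cite{DMR} for the central limit theorem. Since $Q\ge1$, it implies $\sum\alpha(k)<\infty$, and hence $\alpha(k)=O(1/k)$. Condition \eqref{C2} is the analogue of Einmahl's condition.

For a bounded kernel we take $H$ constant. Then \eqref{C1} means $\sum\alpha(k)<\infty$, and \eqref{C2} is equivalent to
\begin{equation}\label{C2b}
 \sum_{k\ge n}\alpha(k)=o(1/\log\log n).
\end{equation}
Indeed, $\sum_{k\ge n}\alpha(k)\le\Lambda(\alpha(n))$ and $\Lambda(v)\le C(\sqrt v+\sum_{k>1/\sqrt v}\alpha(k))$.

\begin{definition}
For a function $f$ of two variables, let $\|f\|_H$ be the infimum of $K_1K_2$ over all representations $f(x,y)=\langle u(x),v(y)\rangle$, where $u,v$ are measurable maps into some $\R^d$ with Euclidean norms $|u|\le K_1H$ and $|v|\le K_2H$. We call $h$ approximable if there are constants $C$ and $\vartheta\in(0,1)$ such that for every sufficiently small $\eta>0$ there exist $f,g$ with
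\[
 |h-f|\le g\ \text{ everywhere},\qquad Eg(X,X')\le C\eta,\qquad \|f\|_H+\|g\|_H\le C\eta^{-\vartheta}.
\]
\end{definition}

The quantity $\|f\|_H$ is a weighted form of the classical norm of factorization through a Hilbert space. Recall that a kernel on $\R^2$ satisfies the variation condition of Denker and Keller \cite{DK} if, for all small $\eta>0$,
\begin{equation}\label{eq:var}
 E\sup_{|(x,y)-(X,X')|\le\eta}|h(x,y)-h(X,X')|\le C\eta .
\end{equation}

\begin{proposition}\label{prop:ex}
Let the observations be real-valued and let $EH^2(X)<\infty$. Then $h$ is approximable in each of the following cases.
\begin{enumerate}
\item[(i)] $h$ satisfies \eqref{eq:var}, and $E(H(X)|X|^s)<\infty$ for some $s>1/2$.
\item[(ii)] $H$ is constant, and the total variation of $h(x,\cdot)$ is bounded uniformly in $x$.
\item[(iii)] $h(x,y)=y-x$ and $H(x)=1+|x|$.
\end{enumerate}
\end{proposition}

Case (ii) contains the Wilcoxon kernel and all kernels $\psi(y-x)$ with $\psi$ odd and of bounded variation, for arbitrary $\mu$. Under \eqref{C1}, we define
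\[
 h_1(x)=Eh(x,X),\qquad Y_i=h_1(X_i),\qquad S_k=\sum_{i=1}^kY_i,
\]
\begin{equation}\label{eq:sigma}
 \sigma^2=\sum_{i\in\Z}\Cov(Y_0,Y_i),\qquad \tau_k=\sqrt{\frac{\pi}{2k}}\;E|S_k| .
\end{equation}
If $\sigma>0$, then all $\tau_k$ are positive and $\tau_k\to\sigma$; see Lemma~\ref{A:clt}. We also put
\[
 a_n=\sqrt{2\log\log n},\qquad b_n=2\log\log n+\tfrac12\log\log\log n-\tfrac12\log\pi,
\]
and $G(x)=\exp(-e^{-x})$, $G_2=G^2$. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $h$ have an envelope for which \eqref{C1} holds, and let $\sigma>0$. Assume one of the following:
\begin{enumerate}
\item[(A)] $h$ is approximable;
\item[(B)] $\sum_{k\ge0}\int_0^{\beta(k)}Q^2(u)\,du<\infty$.
\end{enumerate}
Then the following statements hold as $n\to\infty$.
\begin{enumerate}
\item[(a)] If \eqref{C2} is satisfied, then $\dfrac{a_n}{\sigma}T_n-b_n\claw G_2$.
\item[(b)] Without \eqref{C2}, we still have $\liminf P\big(\frac{a_n}{\sigma}T_n-b_n\le x\big)\ge G_2(x)$ for all $x$.
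\item[(c)] Without \eqref{C2}, we still have $\displaystyle a_n\max_{1\le k\le n-1}\frac{|U_{n,k}|}{\tau_{k\wedge(n-k)}}-b_n\claw G_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition~\ref{prop:ex}(i), part (a) contains Theorem~1 of \cite{DVW}. For the kernels considered there, it replaces \eqref{eq:old} by \eqref{C2b} and $E|X_1|^s<\infty$ for some $s>1/2$. We do not claim that the exponent $1/2$ is optimal. For the Wilcoxon kernel, \eqref{C2b} and $\sigma>0$ are the only assumptions. If $\sum\beta(k)<\infty$, then (B) holds for every bounded measurable kernel, also for multivariate or functional data.
\end{remark}

The proof starts from the empirical version of the first term of the Hoeffding decomposition. Let
\[
 \hat Y_i=\frac1n\sum_{j=1}^nh(X_i,X_j),\qquad \hat S_k=\sum_{i=1}^k\hat Y_i .
\]
By anti-symmetry, $\sum_{i,j\le k}h(X_i,X_j)=0$, and therefore
\begin{equation}\label{eq:U}
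 U_{n,k}=\sqrt{\frac{n}{k(n-k)}}\;\hat S_k .
\end{equation}
We show that $(\hat S_k-S_k)/\sqrt k$ is $o_P(1/a_n)$ uniformly in $k\le n/\log n$, and $O_P(1)$ uniformly in all $k$. This is enough, because with high probability the maximum is not attained in the middle of the sample. The partial sums $S_k$ are then handled by Theorem~\ref{thm:DE} below.

The next theorem shows that every mixing rate which violates \eqref{C2b} admits a counterexample.

\begin{theorem}\label{thm:sharp}
Let $(\gamma_k)_{k\ge1}$ be a non-increasing sequence in $[0,1]$, not necessarily summable, such that
\begin{equation}\label{eq:viol}
 \limsup_{n\to\infty}\,(\log\log n)\sum_{k\ge n}\gamma_k>0 .
\end{equation}
Then there is a stationary process with uniform marginal distribution on $[0,1]$ and without ties, such that $\alpha(k)\le\beta(k)\le\gamma_k$ for $k\ge1$, $\sum\beta(k)<\infty$, and, for the Wilcoxon kernel, $\sigma>0$ and
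\[
 \limsup_{n\to\infty}P\Big(\frac{a_n}{\sigma}T_n-b_n\le x\Big)>G_2(x)\quad\text{for all }x\in\R .
\]
\end{theorem}

The constants $\tau_k$ in Theorem~\ref{thm:main}(c) can be estimated without further assumptions. We use subsampling estimators of the type studied in \cite{DFSVW}, but we let the block length depend on the candidate change-point. Define
\[
 \hat\tau_l=\sqrt{\frac{\pi}{2l}}\;\frac{1}{\lfloor n/l\rfloor}\sum_{j=1}^{\lfloor n/l\rfloor}\big|\hat S_{jl}-\hat S_{(j-1)l}\big| .
\]
Let $n_1=\lfloor n/\log n\rfloor$, $\theta_n=(\log n)^{-1/3}$ and $\mathcal G_n=\{\lfloor e^{j\theta_n}\rfloor:j=0,1,\ldots\}\cap[1,n_1]$. Let $l(k)$ be the largest element of $\mathcal G_n$ not exceeding $k\wedge(n-k)$, and put
\[
 \hat T_n=\max_{1\le k\le n-1}|U_{n,k}|/\hat\tau_{l(k)},
\]
with $\hat T_n=0$ if some denominator vanishes.

\begin{theorem}\label{thm:stud}
Assume \eqref{C1}, $\sigma>0$, and either (A) or (B). Then $a_n\hat T_n-b_n\claw G_2$.
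\end{theorem}

Combining these results with Proposition~\ref{prop:ex}(ii), we obtain the following.

\begin{corollary}
Let $h$ be the Wilcoxon kernel, let $\sum\alpha(k)<\infty$ and $\sigma>0$, and let $G_2(x_\varepsilon)=1-\varepsilon$. The test which rejects $H_0$ when $a_n\hat T_n-b_n>x_\varepsilon$ has asymptotic size $\varepsilon$. The test which rejects when $a_nT_n/\sigma-b_n>x_\varepsilon$ has asymptotic size at most $\varepsilon$, with equality under \eqref{C2b}.
\end{corollary}

Our last result is the underlying Darling-Erd\H{o}s theorem.

\begin{theorem}\label{thm:DE}
Let $(Y_i)_{i\in\Z}$ be any centered, real-valued, strictly stationary process which satisfies \eqref{C1} with its own mixing coefficients and with $Q=Q_{|Y_1|\vee1}$. Let $S_k$ be its partial sums, define $\sigma$ and $\tau_k$ by \eqref{eq:sigma}, and assume $\sigma>0$.
\begin{enumerate}
\item[(a)] If \eqref{C2} holds, then $\displaystyle\frac{a_n}{\sigma}\max_{k\le n}\frac{|S_k|}{\sqrt k}-b_n\claw G$.
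\item[(b)] Let
\[
 \kappa_n=\max_{2^{a_n/2}\le r\le n}\frac1r\,E\min(S_r^2,r^{3/2}),\qquad c_n=a_n^2\big(1-\sqrt{\kappa_n}/\sigma\big).
\]
Then $\liminf c_n\ge0$, and for every $x$,
\[
 P\Big(\frac{a_n}{\sigma}\max_{k\le n}\frac{|S_k|}{\sqrt k}-b_n\le x\Big)\ge G(x+c_n)-o(1).
\]
\item[(c)] We have $\displaystyle a_n\max_{k\le n}\frac{|S_k|}{\tau_k\sqrt k}-b_n\claw G$.
\end{enumerate}
\end{theorem}

For i.i.d.\ summands, \eqref{C2} reduces to Einmahl's necessary and sufficient condition. Norming by $E|S_k|$ goes back to Dehling, Denker and Philipp \cite{DDP}, in the setting of the central limit theorem. From \cite{Ei} we take the idea of truncating slightly below $\sqrt k$ and of requiring an accurate Gaussian approximation only where the sums are large. To carry it out under strong mixing, we truncate whole blocks, and we construct a Brownian motion that is independent of the set of blocks which were truncated.

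\section{Proofs}

Constants $c,C>0$ may depend on the process and the kernel, and may change from line to line. We write $a=a_n$ and take $n$ large. The proof of Theorem~\ref{thm:DE}, including its lemmas, does not use Sections~3.1--3.3.

\subsection{Proof of Theorem~\ref{thm:main}}

We have $EY_i=0$ and $|Y_i|\le H(X_i)EH(X)$, so Theorem~\ref{thm:DE} applies to $(Y_i)$. All assumptions, as well as $\sigma$, $\tau_k$ and $c_n$, are unchanged by time reversal. We first bound the remainder of the linear approximation.

\begin{proposition}\label{prop:deg}
Assume \eqref{C1} and either (A) or (B). Then, for all $0\le s<s+l\le n$,
\[
 E\max_{k\le l}\Big|\sum_{i=s+1}^{s+k}(\hat Y_i-Y_i)\Big|\le C\sqrt l\,\big(\sqrt{l/n}+n^{-c}\big).
\]
\end{proposition}

\begin{proof}
Assume (A). Let $I=\{s+1,\ldots,s+l\}$, and let $J$ run through the initial segments of $I$. Put
\[
 \nu_J=\sum_{i\in J}(\delta_{X_i}-\mu),\qquad \nu=\nu_{\{1,\ldots,n\}},\qquad
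 \Psi_J(f)=\iint f(x,y)\,\nu_J(dx)\,\nu(dy).
\]
Since $\int h(x,y)\mu(dx)=-h_1(y)$, we have
\begin{equation}\label{eq:id}
 n\sum_{i\in J}(\hat Y_i-Y_i)=\Psi_J(h)-|J|S_n,\qquad E(l|S_n|)\le Cl\sqrt n .
\end{equation}
If $u$ is $\R^d$-valued with $|u|\le H$, then Lemma~\ref{A:cov} and \eqref{C1} give $E|\int u\,d\nu_{J'}|^2\le C|J'|$ for every interval $J'$, with $C$ independent of $u$ and $d$. Each $J$ is a disjoint union of dyadic subintervals of $I$, at most one of each length. Hence $E\max_J|\int u\,d\nu_J|^2\le Cl\log^2n$. For $f=\langle u,v\rangle$ we have $\Psi_J(f)=\langle\int u\,d\nu_J,\int v\,d\nu\rangle$, so the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:fact}
 E\max_J|\Psi_J(f)|\le C\|f\|_H\sqrt{ln}\,\log n .
\end{equation}

Now take $f,g$ as in the definition of approximability. The total variation measures satisfy $|\nu_J|\le\nu_I+2l\mu$ and $|\nu|\le\nu+2n\mu$. Therefore
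\[
 \max_J|\Psi_J(h-f)|\le\iint g\;d(\nu_I+2l\mu)\,d(\nu+2n\mu).
\]
The mixed terms on the right are centered, so the right-hand side has expectation $E\Psi_I(g)+4ln\,Eg(X,X')$. Applying \eqref{eq:fact} to $f$ and $g$, we obtain
\[
 \frac1nE\max_J|\Psi_J(h)|\le C\sqrt l\,\big(\eta^{-\vartheta}n^{-1/2}\log n+\eta\sqrt n\big).
\]
With $\eta=n^{-1/(1+\vartheta)}$ the bracket is $O(n^{-c})$, because $\vartheta<1$. Together with \eqref{eq:id}, this proves the claim.

Assume (B). Let $\bar h(x,y)=(h(x,y)-h_1(x))/H(x)$. Then $|\bar h(x,y)|\le CH(y)$ and $\int\bar h(x,y)\mu(dy)=0$. Let $i\le j\le j'$. By Lemma~\ref{A:berbee} there is $X^*$ with law $\mu$, independent of $(X_i,X_j)$, such that $P(X^*\ne X_{j'})\le\beta(j'-j)$. Since $E\bar h(X_i,X_j)\bar h(X_i,X^*)=0$, the Cauchy-Schwarz inequality and \eqref{eq:Q} give
\[
 |E\bar h(X_i,X_j)\bar h(X_i,X_{j'})|
 \le CE\big[H(X_j)(H(X_{j'})+H(X^*))1_{\{X^*\ne X_{j'}\}}\big]
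 \le C\int_0^{\beta(j'-j)}Q^2(u)\,du .
\]
The same argument applies to $j'\le j<i$. Treating the sums over $j\ge i$ and $j<i$ separately, we get $E(\sum_{j=1}^n\bar h(X_i,X_j))^2\le Cn$. As $n(\hat Y_i-Y_i)=H(X_i)\sum_j\bar h(X_i,X_j)$, it follows that $E|\hat Y_i-Y_i|\le C/\sqrt n$. Summing over $i\in I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in Yao and Davis \cite{YD} and in \cite{DVW}, we reduce the statistic to the two ends of the sample. Let either $\rho_k\equiv\sigma$ or $\rho_k=\tau_k$, and put
\[
 A_n=\max_{k\le n_1}\frac{|S_k|}{\rho_k\sqrt k},\qquad
 A_n'=\max_{k\le n_1}\frac{|S_n-S_{n-k}|}{\rho_k\sqrt k}.
\]
The range $n_1<k\le n$ meets $O(a^2)$ intervals $[2^L,2^{L+1})$. By Lemma~\ref{lem:max}(ii),
\begin{equation}\label{eq:top}
 \max_{n_1<k\le n}|S_k|/\sqrt k=o_P(a).
\end{equation}
By Theorem~\ref{thm:DE}(c), $\max_{k\le n}|S_k|/(\rho_k\sqrt k)$ lies in $[ca,Ca]$ with probability tending to one. So it equals $A_n$ with probability tending to one, and the conclusions of Theorem~\ref{thm:DE} hold for $A_n$. By time reversal, they hold for $A_n'$.

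Applying Proposition~\ref{prop:deg} with $s=0$ and $l=2^{L+1}\wedge K$, and summing over $L$, we get
\[
 E\max_{k\le K}\frac{|\hat S_k-S_k|}{\sqrt k}\le C\big(\sqrt{K/n}+n^{-c}\log n\big),\qquad K\le n .
\]
The case $K=n$, combined with \eqref{eq:U}, \eqref{eq:top} and time reversal, shows that
\begin{equation}\label{eq:mid}
 \max_{n_1<k<n-n_1}|U_{n,k}|=o_P(a).
\end{equation}
For $k\le n_1$ we have $\sqrt{n/(n-k)}=1+O(1/\log n)$. The case $K=n_1$ therefore gives
\[
 \max_{1\le k\le n-1}\frac{|U_{n,k}|}{\rho_{k\wedge(n-k)}}=\max(A_n,A_n')+o_P(1/a).
\]
Finally, $|P(\max(A_n,A_n')\le y)-P(A_n\le y)P(A_n'\le y)|\le\alpha(n-2n_1)\to0$, uniformly in $y$. Parts (a) and (c) now follow from the corresponding parts of Theorem~\ref{thm:DE}. Since $G$ is uniformly continuous, Theorem~\ref{thm:DE}(b) yields
\begin{equation}\label{eq:shift}
 P\Big(\frac{a_n}{\sigma}T_n-b_n\le x\Big)\ge G_2(x+c_n)-o(1),
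\end{equation}
which implies (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

We may assume that $\sum\gamma_k<\infty$. Otherwise, choose $k_1<k_2<\cdots$ such that $\log\log k_j\ge2^j$ and such that the sums $t_j=\sum_{k_j\le k<k_{j+1}}\gamma_k$ are increasing and at least $1$. Replacing $\gamma_k$ by $2^{-j}\gamma_k/t_j$ for $k_j\le k<k_{j+1}$ gives a smaller sequence which is non-increasing, summable and still satisfies \eqref{eq:viol}.

Let $\Theta$ take the value $2^s$ with probability $2^{-s-1}(\gamma_{2^s}-\gamma_{2^{s+1}})$ for $s\ge1$, and the value $1$ with the remaining probability, which is at least $3/4$. Telescoping and summation by parts show that $E\Theta^2<\infty$ and that, for $k,s\ge1$,
\begin{equation}\label{eq:Theta}
 E(\Theta-k)^+\le\frac{\gamma_k}2,\qquad
 E\Theta^2 1_{\{\Theta\ge2^s\}}\ge\frac14\sum_{t\ge s}2^t\gamma_{2^t}\ge\frac14\sum_{k\ge2^s}\gamma_k .
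\end{equation}
Let $\Theta_j,e_j,\xi_j$, $j\in\Z$, be independent, where $\Theta_j$ is distributed as $\Theta$, $e_j$ is uniform on $\{0,1\}$, and $\xi_j$ is uniform on $[0,1]$. Define
\[
 J(i)=\min\{j\le i:j+\Theta_j>i\},\qquad X_i=\tfrac12(e_{J(i)}+\xi_i).
\]
The minimum exists almost surely, since $\Theta\ge1$ and $E\Theta<\infty$. The process is stationary, has uniform marginals, and almost surely has no ties.

Replace all variables with index $j\le0$ by independent copies. This produces a copy of $(X_i)_{i\ge k}$ which is independent of $(X_i)_{i\le0}$. It agrees with the original unless $j+\Theta_j>k$ for some $j\le0$ in one of the two versions. Hence $\beta(k)\le2E(\Theta-k)^+\le\gamma_k$.

For the Wilcoxon kernel, $Y_i=\frac12-X_i$. With $K_i=\#\{i'\in\Z:J(i')=J(i)\}$, we obtain
\[
 \sigma^2=\tfrac1{48}+\tfrac1{16}EK_0>0 .
\]
Thus Theorem~\ref{thm:main} applies. Let $O_{j,r}=\#\{1\le i\le r:J(i)=j\}$. Given $(\Theta_j)$, the second moment of $S_r$ is $\frac r{48}+\frac1{16}\sum_jO_{j,r}^2$. Consequently, for $y>0$,
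\[
 E\min(S_r^2,y^2)\le\frac r{48}+\frac1{16}E\sum_j\min(O_{j,r},4y)^2
 \le\frac r{48}+\frac1{16}E\sum_{i=1}^r\min(K_i,4y).
\]
Taking $y=r^{3/4}\le n^{3/4}$, we find that $\sigma^2-\kappa_n\ge\frac1{16}E(K_0-4n^{3/4})^+$.

Let $O=\#\{i\in\Z:J(i)=0\}$. For every function $\varphi\ge0$, stationarity gives
\[
 E\varphi(K_0)=\sum_jE\big[1_{\{J(-j)=0\}}\varphi(O)\big]=E[O\varphi(O)].
\]
The event $\{\Theta_{-j}\le j\text{ for all }j\ge1\}$ has positive probability and is independent of $\Theta_0$. On this event, $O=\Theta_0$. By \eqref{eq:Theta}, for large $n$,
\[
 \sigma^2-\kappa_n\ge cE\big[\Theta(\Theta-4n^{3/4})^+\big]\ge\frac c2\,E\Theta^2 1_{\{\Theta\ge8n^{3/4}\}}\ge\frac c8\sum_{k\ge n}\gamma_k .
\]
Now \eqref{eq:viol} gives $\limsup c_n>0$, and the theorem follows from \eqref{eq:shift}. \qed

\subsection{Proof of Theorem~\ref{thm:stud}}

Fix $l\le n$ and let $V_j=S_{jl}-S_{(j-1)l}$. Since $V_1^2\le l\sum_{i\le l}Y_i^2$, formula \eqref{eq:Q} gives $\int_0^vQ_{|V_1|}^2\le Cl^2\int_0^vQ^2$. We bound the covariances at lags $0$ and $1$ by $EV_1^2\le Cl$, and the others by Lemma~\ref{A:cov}. This yields
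\[
 \sum_{t\ge0}\big|\Cov(|V_1|,|V_{1+t}|)\big|\le Cl+Cl^2\sum_{t\ge1}\int_0^{\alpha(tl)}Q^2(u)\,du\le Cl,
\]
where the last step uses the monotonicity of $\alpha$. So the analogue of $\hat\tau_l$ with $S$ in place of $\hat S$ has mean $\tau_l$ and variance at most $Cl/n$. By Proposition~\ref{prop:deg},
\[
 E|\hat\tau_l-\tau_l|\le C\big(\sqrt{l/n}+n^{-c}\big).
\]
Summing over the geometric grid $\mathcal G_n$, we get
\[
 E\max_{l\in\mathcal G_n}|\hat\tau_l-\tau_l|\le C\theta_n^{-1}\big(\sqrt{n_1/n}+n^{-c}\log n\big)\le C(\log n)^{-1/6}.
\]
In particular, $\min_{l\in\mathcal G_n}\hat\tau_l\ge c$ with probability tending to one. By \eqref{eq:mid}, the indices $n_1<k<n-n_1$ contribute $o_P(a)$ to $\hat T_n$.

For $k\le n_1$ we have $l(k)+1>(k+1)e^{-\theta_n}$, so $k-l(k)\le2\theta_nk$. Since $E|S_k-S_l|\le C\sqrt{k-l}$ for $0\le l\le k$, it follows that $|\tau_k-\tau_{l(k)}|\le C\sqrt{\theta_n}$. Hence $\hat\tau_{l(k)}/\tau_{k\wedge(n-k)}=1+o_P(a^{-2})$, uniformly over $k\wedge(n-k)\le n_1$. The claim follows from Theorem~\ref{thm:main}(c). \qed

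\subsection{Proof of Theorem~\ref{thm:DE}}

The following four lemmas hold under the assumptions of Theorem~\ref{thm:DE} and do not require \eqref{C2}. Let $M_l=\max_{k\le l}|S_k|$. With an integer $L\ge0$, which we call a scale, we associate
\[
 I_L=\{2^L,\ldots,2^{L+1}-1\},\qquad N=2^L,\qquad m=2^{\lfloor L/8\rfloor},\qquad p=N/m,\qquad q=N/m^4,
\]
\[
 \varepsilon_L=m\,E\psi(M_p/\sqrt N),\qquad\text{where }\psi(x)=\min(x^3,x).
\]

\begin{lemma}\label{lem:max}
(i) For all $l\ge1$ and $t>0$, $EM_l^2\le Cl$ and $EM_l^2 1_{\{M_l>t\}}\le Cl\,(l/t^2+\Lambda(C/t))$.

(ii) If $\mathcal L_n$ are non-random sets of scales with $|\mathcal L_n|=O(a^K)$ for some $K$, then
\[
 \max_{L\in\mathcal L_n}2^{-L/2}M_{2^{L+1}}=o_P(a).
\]

(iii) $\sum_L\varepsilon_L<\infty$.
\end{lemma}

\begin{proof}
Let $R=\alpha^{-1}Q$ and $z\ge4$. By Lemmas~\ref{A:cov} and~\ref{A:fn},
\begin{equation}\label{eq:fn}
 P(M_l>t)\le C_z\Big(\frac l{t^2}\Big)^{z/2}+\frac{l\,\phi_z(t)}{t},\qquad
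 \phi_z(t)=16\int_0^1Q(u)1_{\{4zR(u)>t\}}\,du .
\end{equation}
The function $\phi_z$ is non-increasing, with $\int_0^\infty\phi_z=64z\Lambda(1)$. As $Q\ge1$ and $R$ is non-increasing, we have $uR(u)\le\Lambda(1)$. Hence $\int_t^\infty\phi_z\le C_z\Lambda(C_z/t)$.

For (i), integrate \eqref{eq:fn} with $z=4$ against $2t\,dt$, bounding the probability by $1$ when $t\le\sqrt l$ for the first claim. For the second claim, use $M_l^2 1_{\{M_l>t\}}\le\frac43(M_l^2-t^2/4)^+$.

For (ii), put $t_L=x2^{L/2}$. By monotonicity, $\sum_Lt_L\phi_z(t_L)\le C\int_0^\infty\phi_z$. So the maximum exceeds $x$ with probability at most $C_z(|\mathcal L_n|x^{-z}+x^{-2})$. Now choose $z>K$.

For (iii), use $\psi'(x)\le3\min(x^2,1)$ and \eqref{eq:fn} with $z=4$. Since $mp=N$,
\[
 \varepsilon_L\le\frac{Cm}{N^{3/2}}\int_0^\infty t^2\min\Big(1,\frac{p^2}{t^4}\Big)dt
 +3\int_0^\infty\min\Big(\frac t{\sqrt N},\frac{\sqrt N}t\Big)\phi_4(t)\,dt .
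\]
The first term is $Cm^{-1/2}$, which is summable in $L$. The second is summable because the sum of $\min(t2^{-L/2},2^{L/2}/t)$ over $L$ is bounded uniformly in $t$.
\end{proof}

\begin{lemma}\label{lem:gordin}
For all $r\ge1$ and $y>0$, $E\min(S_r^2,y^2)\le\sigma^2r+Cy$. In particular, $\kappa_n\le\sigma^2+C2^{-a/8}$ and $\liminf c_n\ge0$.
\end{lemma}

\begin{proof}
We use Gordin's martingale decomposition \cite{Go}. Let $E_i$ denote conditional expectation given $(Y_j)_{j\le i}$, and let $P_i=E_i-E_{i-1}$. Lemma~\ref{A:cov}, applied to $\operatorname{sign}(E_0Y_j)$ and $Y_j$, gives $E|E_0Y_j|\le18\int_0^{\alpha(j)}Q$, which is summable. So the series $g_i=\sum_{j>i}E_iY_j$ and $d_i=\sum_{j\ge i}P_iY_j$ converge in $L^1$. The $d_i$ are stationary martingale differences, and $S_r=\sum_{i=1}^rd_i+g_0-g_r$. By orthogonality,
\[
 ES_r^2\ge\sum_{i=1}^rE(P_iS_r)^2=\sum_{t=0}^{r-1}E\Big(\sum_{j=0}^tP_0Y_j\Big)^2 .
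\]
Dividing by $r$ and using Fatou's lemma, we get $Ed_0^2\le\sigma^2$. As $x\mapsto\min(x^2,y^2)$ has Lipschitz constant $2y$, we conclude that $E\min(S_r^2,y^2)\le rEd_0^2+4yE|g_0|$.
\end{proof}

From now on we consider only scales $L\le\log_2n$. Put $\delta=a^{-20}$, and define the non-random set of exceptional scales
\[
 \cE=\{L:\ L<a\ \text{ or }\ \varepsilon_L>\delta^7\}.
\]
By Lemma~\ref{lem:max}(iii), $|\cE|=O(a^{140})$. Given numbers $s_L>0$ and a standard Brownian motion $W$, let $B_0=0$, let $B_k-B_{k-1}=s_L^2$ for $k\in I_L$, and put
\[
 D_L=N^{-1/2}\max_{k\in I_L}\big|(S_k-S_{N-1})-(W(B_k)-W(B_{N-1}))\big| .
\]
We shall repeatedly use the Gaussian maximal inequality
\begin{equation}\label{eq:gauss}
 P\Big(\sup_{t\le4\sigma^2N}|W(t)|>x\sqrt N\Big)\le2e^{-x^2/(8\sigma^2)} .
\end{equation}

\begin{lemma}\label{lem:couple}
For every large $n$ there exist numbers $s_L$ with $\sigma^2/2\le s_L^2\le2\sigma^2$ and, on an enlarged probability space, a standard Brownian motion $W$ and a random set $\cB$ of scales outside $\cE$, with the following properties.
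\begin{enumerate}
\item[(i)] For $L\notin\cE$, $\ \sigma^2-C\Lambda(2^{-L/4})-a^{-3}\le s_L^2\le\kappa_n+a^{-3}$.
\item[(ii)] $\cB$ is independent of $W$, and $P(L\in\cB)\le\delta^{-3}\varepsilon_L$.
\item[(iii)] With probability at least $1-Ca^{-8}$, we have $D_L\le Ca^{-3}$ for all $L\notin\cE\cup\cB$.
\item[(iv)] $\max_LD_L=o_P(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L\in\cE$ put $s_L=\sigma$. For $L\notin\cE$ we have $L\ge a$. So any fixed negative power of $m$, even when summed over $L\notin\cE$, tends to zero faster than every power of $1/a$.

Let $L\notin\cE$, and cut $I_L$ into $m$ consecutive blocks of length $p$. We call the first $q$ indices of a block its gap, and the remaining $r=p-q$ indices its core. Let $V_j$ be the sum of the $Y_i$ over the $j$-th core. Let $\bar V_j$ and $\Gamma_j$ be the largest absolute partial sums within the $j$-th core and the $j$-th gap, respectively. We suppress the index $L$. Put $\lambda=\delta\sqrt N$ and $\Delta=\sqrt N/m^2$. As $\bar V_j$ has the law of $M_r$, and $M_r\le M_p$, the definition of $\varepsilon_L$ gives
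\begin{equation}\label{eq:three}
\begin{gathered}
 mP(\bar V_j>\lambda)\le\delta^{-3}\varepsilon_L\le\delta^4,\qquad
 mE\bar V_j1_{\{\bar V_j>\lambda\}}\le\delta^{-2}\varepsilon_L\sqrt N\le\delta^5\sqrt N,\\
 mE\bar V_j^4 1_{\{\bar V_j\le\lambda\}}\le\delta\varepsilon_LN^2 .
\end{gathered}
\end{equation}

\emph{Step 1: Independent blocks.} As in Berkes and Philipp \cite{BP}, we discretize before coupling. If $\bar V_j>\lambda$, let $Z_j$ be a symbol $*$. Otherwise, let $Z_j$ be $V_j$ rounded towards zero to a multiple of $\Delta$. Then $Z_j$ takes at most $2m^2+2$ values. Order the $Z_j$ of all scales $L\notin\cE$ chronologically. If $\mathcal A$ is generated by the predecessors of $Z_j$, then
\[
 \beta(\mathcal A,\sigma(Z_j))=\frac12\sum_zE\big|P(Z_j=z\mid\mathcal A)-P(Z_j=z)\big|\le(m^2+1)\alpha(q)\le\frac{Cm^6}N\le\frac C{m^2}.
\]
By Lemma~\ref{A:berbee}, there are variables $Z_j^*$ with the laws of the $Z_j$, independent over all $j$ and $L$, such that $Z_j^*=Z_j$ for all $j$ and $L$ outside an event of probability at most $C\sum_{L\notin\cE}1/m$.

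Let $\chi_j=1_{\{Z_j^*=*\}}$, and let $\cB$ be the set of scales for which some $\chi_j$ equals $1$. The bound in (ii) follows from \eqref{eq:three}. If $\chi_j=0$, let $\tilde Z_j=Z_j^*$. If $\chi_j=1$, let $\tilde Z_j$ be a new, independent draw from the law of $Z_j$ given $Z_j\ne*$. The conditional law of $\tilde Z_j$ is the same in both cases. Hence the $\tilde Z_j$ are independent, and their family is independent of the family of all $\chi_j$. Moreover, $|\tilde Z_j|\le\lambda$. Since $EV_j=0$, \eqref{eq:three} gives
\begin{equation}\label{eq:mean}
 m|E\tilde Z_j|\le(m^{-1}+2\delta^5)\sqrt N,\qquad mE\tilde Z_j^4\le2\delta\varepsilon_LN^2 .
\end{equation}

\emph{Step 2: The variances.} Define $s_L^2=\Var(\tilde Z_j)/p$. Both $\Delta$ and $|E\tilde Z_j|$ are $O(\sqrt{p/m})$, while $P(\bar V_j>\lambda)\le1/m$ and $EV_j^2\le Cp$. Therefore
\[
 s_L^2=p^{-1}EV_j^2 1_{\{\bar V_j\le\lambda\}}+O(m^{-1/2}).
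\]
Since $\lambda^2\le r^{3/2}$ and $2^{a/2}\le r\le p\le n$, the first term is at most $\kappa_n$. This is the upper bound in (i). For the lower bound, Lemma~\ref{lem:max}(i) gives
\[
 p^{-1}EV_j^2 1_{\{\bar V_j>\lambda\}}\le C\big(m^{-1}\delta^{-2}+\Lambda(C/\lambda)\big).
\]
By Lemma~\ref{A:cov} and $\alpha(i)=O(1/i)$, splitting the sum at $i=\sqrt r$,
\[
 |r^{-1}EV_j^2-\sigma^2|\le2\sum_{i\ge1}\min(i/r,1)\,|\Cov(Y_0,Y_i)|\le C\big(r^{-1/2}+\Lambda(C/\sqrt r)\big).
\]
As $r/p=1-m^{-3}$, and as $C/\lambda$ and $C/\sqrt r$ are at most $N^{-1/4}$, (i) follows. By (i) and Lemma~\ref{lem:gordin}, $s_L^2\to\sigma^2$ uniformly in $L$ as $n\to\infty$.

\emph{Step 3: The Brownian motion.} For each $L\notin\cE$, apply Lemma~\ref{A:sak} to $\zeta_j=\tilde Z_j-E\tilde Z_j$, $j\le m$. We generate the resulting $N(0,ps_L^2)$ variables $\zeta_j^*$ from their conditional law given $(\zeta_j)_{j\le m}$, using new independent randomness for each scale. With further independent randomness, we construct a standard Brownian motion $W$ such that $k\mapsto W(B_k)$ has increment $\zeta_j^*$ over the $j$-th block. Then $W$ is independent of the family of all $\chi_j$, which completes (ii).

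\emph{Step 4: The error.} Consider the three quantities
\[
 \max_{j\le m}\Big|\sum_{i\le j}(\zeta_i-\zeta_i^*)\Big|,\qquad \sum_{j\le m}\Gamma_j,\qquad \max_{j\le m}\omega_j,
\]
where $\omega_j$ is the oscillation of $W$ over the time interval of length $ps_L^2$ that corresponds to the $j$-th block. They exceed $a^{-3}\sqrt N$ with probabilities at most
\[
 Ca^{12}\delta\varepsilon_L,\qquad Ca^3m\sqrt{q/N}=Ca^3/m,\qquad Ca^{12}/m,
\]
respectively. The first bound follows from Lemma~\ref{A:sak} and \eqref{eq:mean}, the second from Lemma~\ref{lem:max}(i), and the third from $E\omega_j^4\le Cp^2$. Let $\Omega_n$ be the event that, for all $L\notin\cE$, none of the three quantities exceeds $a^{-3}\sqrt N$ and $Z_j^*=Z_j$ for all $j$. By Lemma~\ref{lem:max}(iii), $P(\Omega_n^c)\le Ca^{-8}$.

On $\Omega_n$ we have $|V_j-\tilde Z_j|\le\Delta+2\bar V_j\chi_j$. A complete block contributes its gap sum plus $(V_j-\tilde Z_j)+E\tilde Z_j+(\zeta_j-\zeta_j^*)$ to the difference in the definition of $D_L$. An incomplete block contributes at most $\Gamma_j+\lambda+\bar V_j\chi_j+\omega_j$ in absolute value. By \eqref{eq:mean}, we obtain on $\Omega_n$
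\begin{equation}\label{eq:DL}
 D_L\le Ca^{-3}+2N^{-1/2}\sum_{j\le m}\bar V_j\chi_j,\qquad L\notin\cE .
\end{equation}
This proves (iii).

For $L\notin\cE$, the probability that at least two of the $\chi_j$ equal $1$ is at most $(\delta^{-3}\varepsilon_L)^2\le\delta\varepsilon_L$. The probability that some $\bar V_j$ exceeds $\sqrt N$ is at most $\varepsilon_L$. Since $\sum_{L\ge a}\varepsilon_L\to0$, \eqref{eq:DL} shows that $\max_{L\notin\cE}D_L\le3$ with probability tending to one. Finally, $\max_{L\in\cE}D_L=o_P(a)$ by Lemma~\ref{lem:max}(ii) and \eqref{eq:gauss}. This proves (iv).
\end{proof}

Let $w=\lfloor a\rfloor$. For a set $\mathcal L$ of scales, let $\mathcal L^+$ be the set of all $k\le n$ which lie in $I_{L+j}$ for some $L\in\mathcal L$ and $0\le j\le w$. Put $\cK=\{1,\ldots,n\}\setminus\cE^+$.

\begin{lemma}\label{lem:core}
With the numbers $B_k$ given by Lemma~\ref{lem:couple},
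\begin{equation}\label{eq:core}
 a_n\max_{k\in\cK}|S_k|/\sqrt{B_k}-b_n\claw G .
\end{equation}
Moreover, for all $k\in\cK$,
\begin{equation}\label{eq:tau}
 \big|\tau_k-\sqrt{B_k/k}\big|\le Ca^{-3},\qquad
 \sigma^2-C\Lambda(k^{-1/9})-Ca^{-3}\le\tau_k^2\le\kappa_n+Ca^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
The ratio $B_n/B_1$ lies between $n/2$ and $2n$. By Lemma~\ref{A:de} and Brownian scaling, $a_n\sup_{B_1\le t\le B_n}|W(t)|/\sqrt t-b_n\claw G$. Let $k_0=\lceil2^a\rceil$. By \eqref{eq:gauss}, the supremum over $B_1\le t\le B_{k_0}$ is $o_P(a)$. With probability tending to one, the oscillation of $W$ on $[B_k,B_{k+1}]$ is at most $k^{1/4}$ for all $k_0\le k<n$. Hence
\begin{equation}\label{eq:WDE}
 a_n\max_{k\le n}|W(B_k)|/\sqrt{B_k}-b_n\claw G .
\end{equation}

For $k\in I_L$ we have $|S_k-W(B_k)|/\sqrt k\le\sum_{j\le L}2^{-(L-j)/2}D_j$. By Lemma~\ref{lem:couple}(iv), this is $o_P(a)$ uniformly in $k\le n$. By (iii) and (iv), it is $O_P(a^{-3}+2^{-w/2}a)=o_P(1/a)$ uniformly in $k\in\cK\setminus\cB^+$. Since $\cB$ is independent of $W$, we may condition on $\cB$ and use \eqref{eq:gauss}. For every $\eta>0$, this gives
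\[
 P\Big(\max_{k\in\cE^+\cup\cB^+}\frac{|W(B_k)|}{\sqrt k}>\eta a\Big)
 \le2(w+1)\big(|\cE|+E|\cB|\big)e^{-\eta^2a^2/(8\sigma^2)}\longrightarrow0,
\]
because $E|\cB|\le C\delta^{-3}$. Thus the indices in $\cE^+\cup\cB^+$ contribute only $o_P(a)$ to the maxima in \eqref{eq:core} and \eqref{eq:WDE}. The maxima over the remaining indices differ by $o_P(1/a)$. As $b_n/a^2\to1$, \eqref{eq:core} follows from \eqref{eq:WDE}.

Now fix $k\in\cK\cap I_L$. The scales $L-w,\ldots,L$ lie outside $\cE$. In particular $L-w\ge a$, and so $L-w\ge L/2$. Let $k'=2^{L-w}-1$ and
\[
 \Xi=(S_k-S_{k'})-(W(B_k)-W(B_{k'})).
\]
By Lemma~\ref{lem:couple}(ii) and (iii), $|\Xi|\le Ca^{-3}\sqrt k$ outside an event of probability at most $Ca^{-8}+(w+1)\delta^4$. Since $E\Xi^2\le Ck$, the Cauchy-Schwarz inequality gives $E|\Xi|\le Ca^{-3}\sqrt k$. Also, $E|S_{k'}|+E|W(B_{k'})|\le C2^{-w/2}\sqrt k$. As $E|W(B_k)|=\sqrt{2B_k/\pi}$, the first part of \eqref{eq:tau} follows.

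Up to an error $O(2^{-w})$, the ratio $B_k/k$ is a weighted average of the $s_j^2$ with $L-w\le j\le L$. For these $j$ we have $2^{-j/4}\le2^{-L/8}\le k^{-1/9}$. So the second part of \eqref{eq:tau} follows from the first part and Lemma~\ref{lem:couple}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DE}]
By Lemma~\ref{lem:max}(ii), $\max_{k\in\cE^+}|S_k|/\sqrt k=o_P(a)$. Since $\inf_k\tau_k>0$ and $b_n/a^2\to1$, all maxima in the theorem may be restricted to $\cK$. By Lemma~\ref{lem:core},
\[
 F_n:=a_n\max_{k\in\cK}\frac{|S_k|}{\tau_k\sqrt k}-b_n\claw G,
\]
which proves (c).

We have $\liminf c_n\ge0$ by Lemma~\ref{lem:gordin}. Fix $t\in\R$ and consider a subsequence along which $c_n\ge t$. By \eqref{eq:tau}, $\tau_k/\sigma\le1-ta^{-2}+Ca^{-3}$ on $\cK$, and so
\[
 \frac{a_n}{\sigma}\max_{k\in\cK}\frac{|S_k|}{\sqrt k}-b_n\le(1-ta^{-2}+Ca^{-3})(F_n+b_n)-b_n=F_n-t+o_P(1).
\]
Along this subsequence, the probability in (b) is at least $G(x+t)-o(1)$. Every subsequence has a further subsequence along which $c_n$ converges in $[0,\infty]$. Letting $t$ increase to that limit proves (b).

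For (a), let $n_0=\lfloor\exp\sqrt{\log n}\rfloor$. By (c), applied with $n_0$ in place of $n$,
\[
 \max_{k\le n_0}\frac{|S_k|}{\tau_k\sqrt k}=(2^{-1/2}+o_P(1))\,a .
\]
Hence, with probability tending to one, the maximum in $F_n$ is attained at some $k>n_0$. Condition \eqref{C2} gives $\Lambda(n_0^{-1/9})=o(a^{-2})$. By \eqref{eq:tau}, $\tau_k/\sigma\ge1-o(a^{-2})$ uniformly over $k\in\cK$ with $k>n_0$. Therefore
\[
 \frac{a_n}{\sigma}\max_{k\le n}\frac{|S_k|}{\sqrt k}-b_n\ge F_n-o_P(1).
\]
Together with (b), this proves (a).
\end{proof}

\appendix
\section{Auxiliary Results}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
The quantity $\|\cdot\|_H$ is subadditive, as one sees by rescaling to $K_1=K_2$ and concatenating the vectors. It is unchanged when the arguments are interchanged, and it does not increase under multiplication by an indicator function of one argument.

Let $A$ be the union of disjoint non-empty Borel sets $A_1,\ldots,A_d$, on each of which $H$ varies by a factor of at most $2$. Choose $y_b\in A_b$ and put
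\[
 \omega_b(x)=\sup_{y\in A_b}|h(x,y)-h(x,y_b)|\le3H(x)H(y_b).
\]
This function is universally measurable. If necessary, we replace it by a Borel majorant which agrees with it $\mu$-almost everywhere and obeys the same bound. Define
\[
 f_0(x,y)=\sum_bh(x,y_b)1_{A_b}(y),\qquad g_0(x,y)=\sum_b\omega_b(x)1_{A_b}(y).
\]
Then $|h(x,y)1_A(y)-f_0(x,y)|\le g_0(x,y)$. Using the factor $v(y)=(H(y_b)1_{A_b}(y))_{b\le d}$, for which $|v|\le2H$, we see that $\|f_0\|_H\le2\sqrt d$ and $\|g_0\|_H\le6\sqrt d$.

(i) Let $A=\{y:|y|\le\eta^{-1/(2s)},\ H(y)\le1/\eta\}$. By Markov's inequality, $EH(X)1_{A^c}(X)\le C\sqrt\eta$. Intersecting intervals of length $\eta$ with the sets $\{2^j\le H<2^{j+1}\}$, we partition $A$ into $d\le C\eta^{-1-1/(2s)}\log(1/\eta)$ cells. For $y\in A_b$ and $\mu$-almost all $x$, we have $\omega_b(x)\le2\sup_{|y'-y|\le\eta}|h(x,y')-h(x,y)|$. So $Eg_0(X,X')\le C\eta$ by \eqref{eq:var}. By anti-symmetry,
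\[
 h(x,y)=h(x,y)1_A(y)-h(y,x)1_A(x)1_{A^c}(y)+h(x,y)1_{A^c}(x)1_{A^c}(y).
\]
Hence the functions
\begin{align*}
 f(x,y)&=f_0(x,y)-f_0(y,x)1_{A^c}(y),\\
 g(x,y)&=g_0(x,y)+g_0(y,x)+H(x)1_{A^c}(x)H(y)1_{A^c}(y)
\end{align*}
have the required properties, for any $\vartheta$ with $\frac12+\frac1{4s}<\vartheta<1$.

(ii) Using quantiles of $\mu$, partition $A=\R$ into $d\le C/\eta$ intervals, each of which is a single point or has measure at most $\eta$. For single points $\omega_b=0$, and $\sum_b\omega_b(x)$ is bounded by the total variation of $h(x,\cdot)$ for $\mu$-almost all $x$. Thus $Eg_0(X,X')\le C\eta$, and we take $f=f_0$, $g=g_0$, $\vartheta=1/2$.

(iii) Take $f(x,y)=\langle(1,-x),(y,1)\rangle$ and $g=0$.
\end{proof}

We close with the known results used above. For $Z\ge0$ we have the elementary identity
\begin{equation}\label{eq:Q}
 \int_0^vQ_Z(u)\,du=\sup\{E(Z\varphi):\ \varphi\text{ a random variable},\ 0\le\varphi\le1,\ E\varphi\le v\}.
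\end{equation}

\begin{lemma}[Merlev\`ede, Peligrad and Utev \cite{MPU}; for $d=1$, Rio \cite{Rio}]\label{A:cov}
Let $U$ and $V$ be square-integrable $\R^d$-valued random vectors, measurable with respect to $\F_{-\infty}^i$ and $\F_{i+k}^\infty$, respectively. Then
\[
 |E\langle U-EU,V-EV\rangle|\le18\int_0^{\alpha(k)}Q_{|U|}(u)Q_{|V|}(u)\,du .
\]
\end{lemma}

\begin{lemma}[Doukhan, Massart and Rio \cite{DMR}]\label{A:clt}
Under the assumptions of Theorem~\ref{thm:DE}, $ES_k^2/k\to\sigma^2$ and $S_k/\sqrt k\claw N(0,\sigma^2)$.
\end{lemma}

By uniform integrability of $|S_k|/\sqrt k$, this gives $\tau_k\to\sigma$. Each $\tau_k$ is positive, since $S_k=0$ almost surely would imply $S_{jk}=0$ for all $j$, and hence $\sigma=0$.

\begin{lemma}[Rio {\cite[Theorem 6.2]{Rio}}]\label{A:fn}
Let $(Y_i)$ be stationary, centered and square-integrable, and let $Q\ge Q_{|Y_1|}$ be non-increasing. Put $v_l=\sum_{i,j=1}^l|\Cov(Y_i,Y_j)|$. For all $\lambda>0$ and $z\ge1$,
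\[
 P\Big(\max_{k\le l}|S_k|\ge4\lambda\Big)\le4\Big(1+\frac{\lambda^2}{zv_l}\Big)^{-z/2}
 +\frac{4l}\lambda\int_0^1Q(u)1_{\{\alpha^{-1}(u)Q(u)>\lambda/z\}}\,du .
\]
\end{lemma}

\begin{lemma}[Berbee \cite{Be}]\label{A:berbee}
Let $Z_1,\ldots,Z_d$ take values in Polish spaces. On an enlarged probability space there are independent $Z_1^*,\ldots,Z_d^*$ such that $Z_1^*=Z_1$, each $Z_j^*$ has the law of $Z_j$, and
\[
 P(Z_j^*\ne Z_j)\le\beta\big(\sigma(Z_1,\ldots,Z_{j-1}),\sigma(Z_j)\big).
\]
\end{lemma}

\begin{lemma}[Sakhanenko \cite{Sa}; see also \cite{Shao}]\label{A:sak}
Let $\zeta_1,\ldots,\zeta_m$ be independent and centered, with finite fourth moments. On an enlarged probability space there are independent centered normal variables $\zeta_j^*$ with $\Var\zeta_j^*=\Var\zeta_j$ such that, for a universal constant $C$,
\[
 E\max_{j\le m}\Big|\sum_{i\le j}(\zeta_i-\zeta_i^*)\Big|^4\le C\sum_{j\le m}E\zeta_j^4 .
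\]
\end{lemma}

\begin{lemma}[Darling and Erd\H{o}s \cite{DE}; see also \cite{CH97}]\label{A:de}
For a standard Brownian motion $W$, $\ a_T\sup_{1\le t\le T}|W(t)|/\sqrt t-b_T\claw G$ as $T\to\infty$.
\end{lemma}

\end{document}
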